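\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
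\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\title[Singular Vectors on Fractals by Induction on Rank]
{Singular Vectors on Fractals by Induction on the Rank of a Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khalil bounded the Hausdorff dimension of the singular vectors in a self-similar set with the
open set condition, in terms of the mass that its Hausdorff measure gives to neighborhoods of
affine subspaces. We give a short and elementary proof of this theorem and of its dynamical
form. The height function is a power of the length of the shortest vector of the dual lattice.
We show that it contracts by considering lattices of every rank and inducting on the rank. This
replaces the system of integral inequalities of Eskin, Margulis and Mozes. The same argument
bounds the packing dimension.
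\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
This article gives a short proof of Khalil's bound on the dimension of singular vectors in
self-similar sets. A vector $\bx\in\R^d$ is \textbf{singular} if Dirichlet's theorem for $\bx$
can be improved by any constant factor: for each $\e>0$ and all large $H\in\N$, some non-zero
$(p,\bq)\in\Z\times\Z^d$ satisfies
\begin{equation}\label{eq:singular}
 |p+\bq\cdot\bx|\le \e/H,\qquad \norm{\bq}\le H^{1/d}.
\end{equation}
For $d\ge2$, the set $\Sing(d)$ of these vectors has Hausdorff dimension $d^2/(d+1)$, by work of
Cheung~\cite{Che11} and Cheung and Chevallier~\cite{CC16}. Bugeaud, Cheung and
Chevallier~\cite[Problem 6]{BCC19} asked for the dimension of the singular pairs with both
coordinates in the middle thirds Cantor set.

Khalil~\cite{Kha20} found an upper bound that applies to every self-similar set with the open
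set condition. Write $A^{(\e)}$ for the open $\e$-neighborhood of $A\subset\R^d$. For a finite
measure $\mu$ on $\R^d$ and $1\le\ell\le d$, put
\begin{equation}\label{eq:alpha}
 \alpha_\ell(\mu)=\liminf_{\e\to0}\frac{\log\sup_A\mu(A^{(\e)})}{\log\e},
\end{equation}
where $A$ runs over the affine subspaces of dimension $d-\ell$. We denote Hausdorff and packing
dimension by $\dim_H$ and $\dim_P$.

\begin{theoremAlph}\label{thm:main}
Let $\K\subset\R^d$ be the limit set of a finite system of contracting similarities that
satisfies the open set condition. Let $s=\dim_H\K$, and let $\mu$ be $s$-dimensional Hausdorff
measure restricted to $\K$. Then
\[
 \dim_H(\Sing(d)\cap\K)\le\dim_P(\Sing(d)\cap\K)
 \le s-\min_{1\le\ell\le d}\frac{(d-\ell+1)\alpha_\ell(\mu)}{d+1}.
\]
\end{theoremAlph}

The bound on $\dim_H$ is the main theorem of~\cite{Kha20}. The bound on $\dim_P$ takes no extra
work in our proof. As an illustration, we recover two known estimates.

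\begin{corollary}\label{cor:examples}
One has $\dim_P\Sing(d)\le d^2/(d+1)$. If $\mathcal C$ is the middle thirds Cantor set, then
\[
 \dim_P\bigl(\Sing(2)\cap(\mathcal C\times\mathcal C)\bigr)\le\frac{4\log2}{3\log3}.
\]
\end{corollary}

\begin{remark}
The paper~\cite{Kha20} also contains separate theorems on the Teichm\"uller flow and on
projections of planar self-similar measures. We do not consider those here.
\end{remark}

\subsection{Prior work}
The upper bounds in~\cite{Che11,CC16}, and the recent weighted result of Yang and
Zhu~\cite{YZ26}, come from counting best approximations. Kadyrov, Kleinbock, Lindenstrauss and
Margulis~\cite{KKLM17} obtained the sharp upper bound for singular matrices in a different way,
from a height function on the space of lattices that contracts on average. Das, Fishman, Simmons
and Urba\'nski~\cite{DFSU24} determined both the Hausdorff and the packing dimension of that set
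through the parametric geometry of numbers.

Khalil adapted the method of~\cite{KKLM17} to fractals. Aggarwal and Ghosh~\cite{AG26} later
treated weighted matrices and packing dimension, for products of homogeneous self-similar
subsets of $\R$; their result includes Corollary~\ref{cor:examples}. These three papers all build
the height function as Eskin, Margulis and Mozes did~\cite{EMM98}. One takes the least covolume
of a sublattice of each rank, couples the ranks through the submodularity of covolume, and solves
the resulting system of inequalities by a choice of weights and exponents. For lower bounds on
fractals, see Kim and Park~\cite{KP26} and the references there.

Several ideas below are taken from earlier work. Deducing a dimension bound from a contraction
inequality is the strategy of~\cite{KKLM17}. Weighting the average by a power of the contraction
ratio is due to Khalil, and Proposition~\ref{prop:expansion} is a dual form of his estimate
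in~\cite[\S5]{Kha20}, with the same exponents and a shorter proof. Letting the similarities act
on lattices goes back at least to Simmons and Weiss~\cite{SW19}. A height function on lattices
of less than full rank was used by Sargent and Shapira~\cite[\S5]{SS19}. Passing to the span of
the short vectors is a classical device; see~\cite[\S3]{Mor23} for a recent use. What we believe
to be new is the induction in Section~\ref{sec:height}, which makes the construction
of~\cite{EMM98} unnecessary for this problem.

\subsection{Overview of the proof and reduction to dynamics}
Throughout, $n=d+1$ and $X=\mathrm{SL}(n,\R)/\mathrm{SL}(n,\Z)$ is the space of unimodular
lattices in $\R^n$. Let
\[
 a_t=\begin{pmatrix}e^{dt}&0\\0&e^{-t}\mathrm I_d\end{pmatrix},\qquad
 u(\bx)=\begin{pmatrix}1&\bx^{\mathsf T}\\0&\mathrm I_d\end{pmatrix}.
\]
For $x_0\in X$, let $\Div(x_0)$ be the set of $\bx\in\K$ whose orbit \textbf{diverges on
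average}, meaning that
\[
 \lim_{T\to\infty}\frac1T\int_0^T\mathbf 1_Q(a_tu(\bx)x_0)\,dt=0
 \qquad\text{for every compact }Q\subset X.
\]
We prove the following stronger statement. For Hausdorff dimension and irreducible systems, it is
the dynamical theorem of~\cite{Kha20}.

\begin{theorem}\label{thm:dynamics}
Let $\K$, $s$ and $\mu$ be as in Theorem~\ref{thm:main}, and put
$\varpi=\min_{1\le k\le d}k\,\alpha_{n-k}(\mu)$. Then $\dim_P\Div(x_0)\le s-\varpi/n$ for every
$x_0\in X$.
\end{theorem}

Theorem~\ref{thm:main} follows on setting $k=n-\ell$, because $\Sing(d)\cap\K\subset\Div(\Z^n)$.
This inclusion is part of Dani's correspondence~\cite{Dan85}. Indeed, let $\bx$ be singular and
$\delta>0$. For large $t$, use~\eqref{eq:singular} with $\e=\delta^{n}$ and
$H=\lceil\delta^de^{dt}\rceil$. The non-zero vector $(e^{dt}(p+\bq\cdot\bx),e^{-t}\bq)$ of
$a_tu(\bx)\Z^n$ then has length at most $3\delta$. So the orbit eventually stays outside any
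given compact set.

To prove Theorem~\ref{thm:dynamics}, we pass to dual lattices and let $f$ be a negative power of
the length of a shortest vector. Section~\ref{sec:covering} reduces the theorem to showing that
a certain averaging operator contracts $f$ outside a compact set. The reduction uses one weighted
sum over words. It needs neither disjoint cylinders nor a decomposition of orbits into
excursions.

The main point is that $f$ makes sense for lattices of any rank. Over a bounded number of steps,
only vectors that are comparable to a shortest one can become shortest. If these vectors span a
lattice of smaller rank, then $f$ contracts by induction. If they do not, then $f$ is comparable
to a power of the covolume. In rank at most $d$, that power contracts by the formula ``volume
equals base times height'' (Section~\ref{sec:expansion}). In rank $n$ the covolume is $1$, so the
lattice lies in a compact set. This induction is carried out in Section~\ref{sec:height}.

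The only outside results used are the classical facts listed in Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dimension}
If a set can be covered by $O(r^{-\sigma})$ sets of diameter $O(r)$ for all small $r$, its
packing dimension is at most $\sigma$. Packing dimension is countably stable, and
$\dim_H\le\dim_P$. See~\cite[Chapter 3]{Fal03}.

\subsection{Self-similar sets and measures}
Let the similarities be $h_i(\bx)=\rho_iO_i\bx+b_i$, where $i$ lies in a finite set $\Lambda$,
$0<\rho_i<1$ and $O_i\in\mathrm O(d)$. Let $\rho_{\min}$ and $\rho_{\max}$ be the extreme ratios.
For a word $w\in\Lambda^m$, write
\[
 h_w=h_{w_1}\circ\dots\circ h_{w_m},\qquad h_w(\bx)=\rho_wO_w\bx+b_w.
\]
The empty word gives the identity. The prefix of length $j$ of a finite or infinite word $w$ is
denoted $w|j$. Since $\K=\bigcup_ih_i(\K)$, each $\bx\in\K$ has at least one \textbf{address},
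that is, a sequence $\omega\in\Lambda^\N$ with $\bx\in h_{\omega|m}(\K)$ for all $m$.

Under the open set condition, $\K$ has box and packing dimension $s$, the measure $\mu$ is finite
and non-zero, and
\begin{equation}\label{eq:selfsimilar}
 \mu=\sum_{w\in\Lambda^m}\rho_w^s\,(h_w)_*\mu\qquad(m\ge0).
\end{equation}
See~\cite[\S5.3]{Hut81} and~\cite[Theorem 9.3]{Fal03}. We normalize $\mu$ to have mass $1$, which
does not change~\eqref{eq:alpha}. Since $\e^{-s-o(1)}$ balls of radius $\e$ cover $\K$, we have
$0\le\varpi\le\alpha_d(\mu)\le s$.

\subsection{Lattices}
By a \textbf{lattice} we mean a non-zero discrete subgroup $L\subset\R^n$ of any rank. Let
$\lambda(L)$ be the least Euclidean length of a non-zero vector of $L$. If $v_1,\dots,v_k$ is a
basis of $L$, its covolume is $\norm L=\norm{v_1\wedge\dots\wedge v_k}$. We use three standard
facts~\cite{Cas59}.
\begin{itemize}
\item (Minkowski) If $L$ has rank $k$, then $\lambda(L)\le\sqrt k\,\norm L^{1/k}$.
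\item (Hadamard) If $L$ has rank $k$ and contains $k$ linearly independent vectors of length at
most $r$, then $\norm L^{1/k}\le r$.
\item (Mahler) The sets $\{L\in X:\lambda(L)\ge\e\}$, $\e>0$, are compact, and every compact
subset of $X$ lies in one of them.
\end{itemize}
The map sending $L\in X$ to its dual lattice $L^*$ is a continuous involution of $X$. If
$\det g=\pm1$, then $(gL)^*=g^*L^*$, where $g^*$ denotes the inverse transpose of $g$.

\subsection{The action of the similarities on lattices}
Write $\hat\bx=(1,\bx)\in\R^n$. To a word $w$ we attach the linear map
\[
 g_w(q,\bp)=\rho_w^{-1/n}\bigl(\rho_wq,\ O_w^{-1}(\bp-qb_w)\bigr),
 \qquad(q,\bp)\in\R\times\R^d.
\]
It has determinant $\pm1$. Put $t_w=-\frac1n\log\rho_w$ and $\tilde O_w=\diag(1,O_w)$. Whenever
$\bx=h_w(\by)$, we have
\begin{align}
 g_w\hat\bx&=\rho_w^{1-1/n}\,\hat\by,\label{eq:projective}\\
 a_{t_w}^*u(\bx)^*&=\tilde O_w\,u(\by)^*g_w.\label{eq:flow}
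\end{align}
The first identity is immediate. In the second, $u(\bx)^*(q,\bp)=(q,\bp-q\bx)$, and both sides
send $(q,\bp)$ to $\rho_w^{-1/n}(\rho_wq,\bp-q\bx)$.

The vectors $\hat\bx$, $\bx\in\R^d$, span $\R^n$. So~\eqref{eq:projective} implies
$g_{ww'}=g_{w'}g_w$. Given $\sigma>0$, define an operator $P$ on functions of a lattice by
\begin{equation}\label{eq:P}
 PF(L)=\sum_{i\in\Lambda}\rho_i^\sigma F(g_iL),\qquad\text{so that}\qquad
 P^mF(L)=\sum_{w\in\Lambda^m}\rho_w^\sigma F(g_wL).
\end{equation}
The maps $g_w$ preserve rank and preserve $X$. Hence $P$ may be applied to both sides of an
inequality that holds on all lattices of a given rank, or on all of $X$.

\section{Contraction and Divergent Trajectories}\label{sec:covering}

In this section we show that a contraction inequality for $P$ bounds the dimension by $\sigma$.

\begin{proposition}\label{prop:covering}
Let $c>0$, and let $f:X\to[c,\infty)$ have compact sublevel sets. Suppose that
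\[
 P^Nf\le\max\{f/2,\,B\}\quad\text{on }X
\]
for some $N\ge1$ and $B>0$. Then $\dim_P\Div(x_0)\le\sigma$ for every $x_0\in X$.
\end{proposition}

\begin{proof}
Let $Q=\{f\le2B\}$ and $\kappa=\min\{1/2,\,c/(2B)\}$. Then $P^Nf\le f/2$ off $Q$, and
$\kappa P^Nf\le f/2$ on $Q$. For $w\in\Lambda^{mN}$, let $J(w)$ be the number of
$j\in\{0,\dots,m-1\}$ with $g_{w|jN}\,x_0^*\in Q$. Set
\[
 S_m=\sum_{w\in\Lambda^{mN}}\kappa^{J(w)}\rho_w^\sigma f(g_wx_0^*).
\]
Appending $N$ letters to $w$ increases $J(w)$ by $\mathbf 1_Q(g_wx_0^*)$. Summing over these
letters first gives $S_{m+1}\le S_m/2$. Let $W$ be the set of all words $w\in\Lambda^{mN}$,
$m\ge0$, with $\kappa^{J(w)}\ge(2/3)^m$. Then
\begin{equation}\label{eq:summable}
 \sum_{w\in W}\rho_w^\sigma\le\frac1c\sum_{m\ge0}(3/2)^mS_m\le\frac{4f(x_0^*)}{c}.
\end{equation}

Let $E_M$ be the set of points having an address $\omega$ with $\omega|mN\in W$ for all $m\ge M$.
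Given $r<\rho_{\min}^{MN}$, cut such an address at the least $m$ with $\rho_{\omega|mN}\le r$;
this $m$ exceeds $M$. Thus $E_M$ is covered by the sets $h_w(\K)$ with $w\in W$ and
$\rho_{\min}^Nr<\rho_w\le r$. These have diameter at most $r\diam\K$, and there are
$O(r^{-\sigma})$ of them by~\eqref{eq:summable}. So $\dim_PE_M\le\sigma$.

It remains to check that $\Div(x_0)\subset\bigcup_ME_M$. Let $\bx\in\Div(x_0)$ have address
$\omega$, and put $t_j=t_{\omega|jN}$. Then $t_0=0$, and the gaps $t_{j+1}-t_j$ lie in a fixed
interval $[\tau_1,\tau_2]\subset(0,\infty)$. For $w=\omega|jN$ and $\by=h_w^{-1}(\bx)\in\K$,
apply~\eqref{eq:flow} to $x_0^*$ and take duals to get
\[
 a_{t_j}u(\bx)x_0=\tilde O_w\,u(\by)\,(g_wx_0^*)^*.
\]
If $g_wx_0^*\in Q$, the orbit $a_tu(\bx)x_0$ therefore spends the time interval $[t_j,t_{j+1}]$
in the compact set
\[
 Q'=\{a_tO\,u(\by)L^*:\ 0\le t\le\tau_2,\ O\in\mathrm O(n),\ \by\in\K,\ L\in Q\}.
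\]
Consequently
\[
 \tau_1J(\omega|mN)\le\int_0^{m\tau_2}\mathbf 1_{Q'}(a_tu(\bx)x_0)\,dt=o(m),
\]
and $\omega|mN\in W$ for all large $m$.
\end{proof}

\section{Decay Exponents and Expansion of Covolume}\label{sec:expansion}

If $\varpi=0$, Theorem~\ref{thm:dynamics} follows from $\dim_P\K=s$. We therefore assume
$\varpi>0$, and we fix
\begin{equation}\label{eq:parameters}
 0<\gamma<\varpi,\qquad \sigma>s-\gamma/n.
\end{equation}
The operator $P$ is given by~\eqref{eq:P} with this $\sigma$. Constants implied by $\ll$ depend
only on $\gamma$ and the similarities. For a lattice $L$, define
\[
 \varphi(L)=\norm L^{-\gamma/\rank L}.
\]

\begin{proposition}\label{prop:expansion}
There are $C>0$ and $0<\theta<1$ such that $P^m\varphi(L)\le C\theta^m\varphi(L)$ for all $m\ge0$
and all lattices $L$ of rank at most $d$.
\end{proposition}

The exponents $\alpha_\ell(\mu)$ enter through the following lemma.

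\begin{lemma}\label{lem:integrable}
For every linear subspace $V\subset\R^n$ of dimension $k$, where $1\le k\le d$,
\[
 \int\dist(\hat\bx,V)^{-\gamma/k}\,d\mu(\bx)\ll1.
\]
\end{lemma}

\begin{proof}
The set $A=\{\by\in\R^d:\hat\by\in V\}$ is either empty or an affine subspace of dimension
$k-1=d-(n-k)$. Suppose that $\bx\in\K$ and $\norm{\hat\bx-(q,\bp)}<\e\le1/2$ for some
$(q,\bp)\in V$. Then $q>1/2$, the point $\bp/q$ lies in $A$, and
\[
 \norm{\bx-\bp/q}\le2\bigl(|q-1|\,\norm\bx+\norm{\bx-\bp}\bigr)\ll\e.
\]
Let $\beta=(\gamma+\varpi)/2$, so that $\beta/k<\alpha_{n-k}(\mu)$. By~\eqref{eq:alpha},
\[
 \mu\{\bx:\dist(\hat\bx,V)<\e\}\ll\e^{\beta/k}
\]
for $\e\le1/2$, and this bound is trivial for larger $\e$. The integral thus equals
\[
 \int_0^\infty\mu\{\bx:\dist(\hat\bx,V)<r^{-k/\gamma}\}\,dr
 \ll1+\int_1^\infty r^{-\beta/\gamma}\,dr\ll1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
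Let $L$ have rank $k\le d$ and span $V$, and let $v$ be the wedge product of a basis of $L$. Take
$w\in\Lambda^m$ and $\by\in\K$, and put $\bx=h_w(\by)$. By~\eqref{eq:flow}, $g_w$ is obtained from
$a_{t_w}^*=\rho_w^{-1/n}\diag(\rho_w,1,\dots,1)$ by multiplying on both sides by elements of a
fixed compact subset of $\mathrm{GL}(n,\R)$. The least eigenvalue of this diagonal matrix on
$\bigwedge^{k+1}\R^n$ is $\rho_w^{1-(k+1)/n}$. Together with~\eqref{eq:projective}, this gives
\[
 \rho_w^{1-(k+1)/n}\norm{v\wedge\hat\bx}
 \ll\norm{g_wv\wedge g_w\hat\bx}
 \le\norm{g_wL}\,\norm{g_w\hat\bx}
 \ll\rho_w^{1-1/n}\norm{g_wL}.
\]
Since $\norm{v\wedge\hat\bx}=\norm L\dist(\hat\bx,V)$, we obtain
\[
 \varphi(g_wL)\ll\rho_w^{\gamma/n}\dist(\hat\bx,V)^{-\gamma/k}\varphi(L)
 \qquad\text{for all }\bx\in h_w(\K).
\]
Let $\theta=\rho_{\max}^{\sigma+\gamma/n-s}<1$, so that
$\rho_w^{\sigma+\gamma/n}\le\theta^m\rho_w^s$. Integrate the last display against $(h_w)_*\mu$,
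multiply by $\rho_w^\sigma$, and sum over $w\in\Lambda^m$. By~\eqref{eq:selfsimilar} and
Lemma~\ref{lem:integrable},
\[
 P^m\varphi(L)\ll\theta^m\varphi(L)\int\dist(\hat\bx,V)^{-\gamma/k}\,d\mu(\bx)
 \ll\theta^m\varphi(L).\qedhere
\]
\end{proof}

\section{The Height Function and Induction on Rank}\label{sec:height}

We keep the parameters~\eqref{eq:parameters}. The \textbf{height} of a lattice of any rank is
\[
 f(L)=\lambda(L)^{-\gamma}.
\]
Minkowski's theorem gives
\begin{equation}\label{eq:minkowski}
 \varphi\le n^{\gamma/2}f.
\end{equation}

\subsection{Contraction of the height}

\begin{theorem}\label{thm:contraction}
There is $N\ge1$ such that $P^Nf\le f/2$ on all lattices of rank at most $d$.
\end{theorem}

The next lemma passes from one rank to the next. It also applies in full rank.

\begin{lemma}\label{lem:step}
Let $1\le k\le n$ and $N\ge1$. Suppose that $P^Nf\le f/2$ on all lattices of rank less than $k$.
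Then there is $B>0$ such that $P^Nf\le\max\{f/2,\,B\varphi\}$ on all lattices of rank $k$.
\end{lemma}

\begin{proof}
Let $D\ge1$ bound the operator norms of $g_w$ and $g_w^{-1}$ for all $w\in\Lambda^N$. Given $L$
of rank $k$, let $L'$ be the subgroup generated by its vectors of length at most $D^2\lambda(L)$.
Clearly $f(L')=f(L)$. If $w\in\Lambda^N$ and $g_wv$ is a shortest non-zero vector of $g_wL$, then
\[
 \norm v\le D\lambda(g_wL)\le D^2\lambda(L),
\]
so $v\in L'$. Hence $f(g_wL')=f(g_wL)$ as well.

If $\rank L'<k$, the hypothesis gives $P^Nf(L)=P^Nf(L')\le f(L')/2=f(L)/2$.

If $\rank L'=k$, Hadamard's inequality gives
$\norm L^{1/k}\le D^2\lambda(L)\le D^3\lambda(g_wL)$ for all $w\in\Lambda^N$. Thus
$P^Nf(L)\le B\varphi(L)$ with $B=D^{3\gamma}\sum_{w\in\Lambda^N}\rho_w^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
We show by induction on $k=0,1,\dots,d$ that some $N$ works for all lattices of rank at most $k$.
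For $k=0$ there are no such lattices, and we take $N=1$.

Let $1\le k\le d$, and suppose that $N$ works in all ranks less than $k$. In those ranks,
$P^{mN}f\le2^{-m}f$ for every $m\ge1$. In rank $k$, Lemma~\ref{lem:step} gives
$P^Nf\le f/2+B\varphi$. Put $\eta=\max\{1/2,\theta\}<1$. Iterating, and then using
Proposition~\ref{prop:expansion} and~\eqref{eq:minkowski}, we find that in rank $k$
\[
 P^{mN}f\le2^{-m}f+B\sum_{j=0}^{m-1}2^{-(m-1-j)}P^{jN}\varphi
 \le\bigl(2^{-m}+BCn^{\gamma/2}\,m\,\eta^{m-1}\bigr)f.
\]
The last coefficient does not depend on the lattice and tends to $0$. So for large $m$, the
integer $mN$ works in all ranks at most $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dynamics} and the corollary}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
On $X$ we have $\varphi=1$. Theorem~\ref{thm:contraction} and Lemma~\ref{lem:step} with $k=n$
therefore give $P^Nf\le\max\{f/2,B\}$ on $X$. The restriction of $f$ to $X$ is at least
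$n^{-\gamma/2}$ by~\eqref{eq:minkowski}, and its sublevel sets are compact by Mahler's criterion.
Proposition~\ref{prop:covering} yields $\dim_P\Div(x_0)\le\sigma$. Now let $\sigma$ decrease to
$s-\gamma/n$, and then let $\gamma$ increase to $\varpi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For $\K=[0,1]^d$ we have $s=d$ and $\alpha_\ell(\mu)=\ell$, so $\varpi=\min_kk(n-k)=d$. The first
claim follows because $\Sing(d)$ is a countable union of integer translates of $\Sing(d)\cap\K$.

For $\K=\mathcal C\times\mathcal C$ we have $s=2\log2/\log3$ and $\mu=\nu\times\nu$, where the
Cantor measure $\nu$ gives mass $O(\e^{s/2})$ to intervals of length $\e$. Hence
$\alpha_2(\mu)\ge s$. Any line is a graph of slope at most $1$ in absolute value over one of the
coordinate axes. The fibers of its $\e$-neighborhood over that axis are intervals of length at
most $2\sqrt2\,\e$, so Fubini's theorem gives $\alpha_1(\mu)\ge s/2$. Thus $\varpi\ge s$, and the
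bound in Theorem~\ref{thm:main} is at most $2s/3$.
\end{proof}

\begin{thebibliography}{KKLM17}

\bibitem[AG26]{AG26}
G.~Aggarwal and A.~Ghosh, \emph{On the packing dimension of weighted singular matrices on
fractals}, Adv. Math. \textbf{493} (2026), 110931.

\bibitem[BCC19]{BCC19}
Y.~Bugeaud, Y.~Cheung, and N.~Chevallier, \emph{Hausdorff dimension and uniform exponents in
dimension two}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 249--284.

\bibitem[Cas59]{Cas59}
J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[CC16]{CC16}
Y.~Cheung and N.~Chevallier, \emph{Hausdorff dimension of singular vectors}, Duke Math. J.
\textbf{165} (2016), 2273--2329.

\bibitem[Che11]{Che11}
Y.~Cheung, \emph{Hausdorff dimension of the set of singular pairs}, Ann. of Math. (2)
\textbf{173} (2011), 127--167.

\bibitem[Dan85]{Dan85}
S.~G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine
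approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem[DFSU24]{DFSU24}
T.~Das, L.~Fishman, D.~Simmons, and M.~Urba\'nski, \emph{A variational principle in the
parametric geometry of numbers}, Adv. Math. \textbf{437} (2024), 109435.

\bibitem[EMM98]{EMM98}
A.~Eskin, G.~Margulis, and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version
of the Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998), 93--141.

\bibitem[Fal03]{Fal03}
K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, second ed.,
Wiley, 2003.

\bibitem[Hut81]{Hut81}
J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981),
713--747.

\bibitem[Kha20]{Kha20}
O.~Khalil, \emph{Singular vectors on fractals and projections of self-similar measures}, Geom.
Funct. Anal. \textbf{30} (2020), 482--535; arXiv:1904.11330.

\bibitem[KKLM17]{KKLM17}
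S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss, and G.~A. Margulis, \emph{Singular systems of linear
forms and non-escape of mass in the space of lattices}, J. Anal. Math. \textbf{133} (2017),
253--277.

\bibitem[KP26]{KP26}
T.~Kim and J.~Park, \emph{Weighted singular vectors in common-base self-similar sets},
arXiv:2608.15845.

\bibitem[Mor23]{Mor23}
R.~Mor, \emph{Bounding entropy for one-parameter diagonal flows on
$\mathrm{SL}_d(\R)/\mathrm{SL}_d(\Z)$ using linear functionals}, arXiv:2302.07122.

\bibitem[SS19]{SS19}
O.~Sargent and U.~Shapira, \emph{Dynamics on the space of 2-lattices in 3-space}, Geom. Funct.
Anal. \textbf{29} (2019), 890--948; arXiv:1708.04464.

\bibitem[SW19]{SW19}
D.~Simmons and B.~Weiss, \emph{Random walks on homogeneous spaces and Diophantine approximation
on fractals}, Invent. Math. \textbf{216} (2019), 337--394.

\bibitem[YZ26]{YZ26}
B.~Yang and T.~Zhu, \emph{Exponent of convergence for Hausdorff dimension of
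Dirichlet-improvable vectors}, arXiv:2609.35009.

\end{thebibliography}

\end{document}
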